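# Sharp Bernstein–von Mises Theorems for Conjugate Inference in Discrete Doubly Intractable Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

Log-ratio matching (LRM) gives a conjugate generalized posterior for discrete exponential families whose normalization constant is unavailable. Its consistency and Bernstein–von Mises theorem are known under subexponential tails and growth conditions on the true and estimated log-ratios. We replace these hypotheses by one summability condition, which is also necessary for one-sided matching sets. With add-one smoothing, or with no smoothing, nothing is required beyond the integrability that defines the loss. We then show that the Gaussian limit does not ensure coverage, and construct an LRM posterior that approaches the exact Bayesian posterior in total variation in every well-specified regular exponential family on a countable space. It is conjugate, needs no tuning, and evaluates the model only at the data. Its error is of order $n^{-1/2}+\rho_n^{1/2}$, where $\rho_n$ is a weighted missing mass. For $\rho_n\ge4/n$, this rate is minimax among procedures with any fixed budget of model evaluations.

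## 1 Introduction

A Bayesian problem is *doubly intractable* when the likelihood contains a parameter-dependent normalization constant that cannot be evaluated. For discrete data this constant is a sum over a very large or infinite set, as in Markov random fields and flexible count models. Samplers for the exact posterior typically simulate from the model at every step (Park and Haran, 2018).

Generalized posteriors avoid this cost by using a loss from which the constant cancels. Matsubara et al. (2022) obtained a conjugate posterior of this kind for continuous data, and Matsubara et al. (2024) a non-conjugate one for discrete data. Laplante et al. (2025) then achieved conjugacy for discrete data with *LRM-Bayes*, which fits the model's log-probability ratios to those of a smoothed empirical distribution. Their main theorem gives consistency and a Bernstein–von Mises (BvM) limit. On infinite spaces it assumes subexponential tails, polynomial growth of the true log-ratios, and a growth condition on the random estimated log-ratios. It does not compare LRM-Bayes with the exact posterior.

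This paper strengthens both the hypotheses and the conclusion of that theorem. Theorem 1 concerns the same posterior and replaces the three hypotheses by the convergence of one series. The series vanishes for add-one smoothing. Its convergence is necessary for a class of matching sets that includes the default choice for univariate counts.

For the conclusion, we first show that LRM-Bayes credible intervals can have coverage tending to zero in a well-specified model satisfying the original hypotheses. We repair this by matching each observation with the rest of the sample. Theorem 2 gives a finite-sample bound on the total variation distance between the resulting conjugate posterior and the exact one, and the bound tends to zero in every regular exponential family. Theorem 3 gives a matching lower bound. Together they answer, for efficiency in well-specified models, the question of Laplante et al. on how best to choose the matching set.

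## 2 Background

We recall LRM-Bayes and then review the guarantees available for it and for related methods.

### 2.1 Log-Ratio Matching for Exponential Families

Let $x_1,x_2,\dots$ be i.i.d. from a positive probability mass function (PMF) $q_0$ on a countable set $\mathcal X$, and let $X\sim q_0$. Write $C_n(x)=\#\{i\le n:x_i=x\}$ and $\mathbb P_nf=n^{-1}\sum_{i\le n}f(x_i)$. The model is
$$p_\theta(x)=\exp\{\theta^\top T(x)+B(x)-\log Z(\theta)\},\qquad\theta\in\Theta\subseteq\mathbb R^p,$$
and $\pi$ is a prior probability density on $\Theta$. We write $\mathcal B_\epsilon(\theta)$ for a closed Euclidean ball and $d_{\rm TV}$ for total variation distance.

A matching set $M(x)=\{M_1x,\dots,M_mx\}$ is given by maps $M_j:\mathcal X\to\mathcal X$. Put $\Delta_jf=f\circ M_j-f$ and $g_j=\Delta_j\log q_0$. Whenever a fixed matching set is used, we impose the integrability under which Laplante et al. define their loss.

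**Standing Assumption.** $\Delta_jT$, $\Delta_jB$ and $g_j$ belong to $L^2(q_0)$ for $j=1,\dots,m$.

For a bounded *pseudo-count* function $a:\mathcal X\to(0,\infty)$, estimate $g_j$ by $\hat g_j=\Delta_j\log(C_n+a)$. Laplante et al. take $a$ proportional to a base PMF. Since only ratios appear, $a\equiv1$ is equally usable on infinite spaces. The loss is
$$\hat{\mathcal L}_n(\theta)=\frac1m\sum_j\mathbb P_n(\theta^\top\Delta_jT+\Delta_jB-\hat g_j)^2=\theta^\top\Lambda_n\theta-2\theta^\top\nu_n+\text{const},$$
where
$$\Lambda_n=\frac1m\sum_j\mathbb P_n[\Delta_jT\,\Delta_jT^\top],\qquad\nu_n=\frac1m\sum_j\mathbb P_n[\Delta_jT\,(\hat g_j-\Delta_jB)].$$
The LRM-Bayes posterior is $\hat\pi_n\propto e^{-\beta n\hat{\mathcal L}_n}\pi$, and $\hat\theta_n=\Lambda_n^{-1}\nu_n$. Replacing $\mathbb P_n$ by expectation and $\hat g_j$ by $g_j$ defines $\Lambda$, $\nu$ and $\theta_\star=\Lambda^{-1}\nu$.

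The *unsmoothed* version takes $a\equiv0$ and omits the pairs with $C_n(M_jx_i)=0$. Laplante et al. use it in experiments, but their theory does not cover it.

### 2.2 Guarantees for Discrete Intractable Models

Theorem 5.3 of Laplante et al., proved with the results of Miller (2021), states that almost surely $\hat\pi_n$ concentrates at $\theta_\star$ and is asymptotically $\mathcal N(\hat\theta_n,(2\beta n\Lambda)^{-1})$. It rests on their Assumption 5.2, which we call **(H)**. Either $\mathcal X$ is finite, or $q_0$ has subexponential tails (hence all moments) and, for some $r>1$ and all $j$,
$$\sup_x\frac{|g_j(x)|}{1+\|x\|^r}<\infty,\qquad\limsup_n\sup_x\frac{|\hat g_j(x)|}{1+\|x\|^r}<\infty\quad\text{a.s.}$$
By contrast, the plug-in entropy estimator is strongly consistent whenever the entropy is finite (Antos and Kontoyiannis, 2001). Theorem 1 is an analogue for LRM.

Two recent posteriors address calibration, but neither is conjugate. Wang et al. (2026) obtain calibrated credible sets, even under misspecification, with the sandwich covariance of the discrete Fisher divergence estimator. The contrastive posterior of Sonobe et al. (2026) reaches the inverse Fisher information when the ratio of simulated to observed data tends to infinity after $n$.

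Efficient point estimators built on the empirical PMF are due to Takenouchi and Kanamori (2017), Uehara et al. (2020) and Takenouchi (2026). Their analyses expand an estimating equation around $q_0$, and Uehara et al. control the remainder by assuming a uniformly bounded second derivative with respect to the PMF. The logarithm has no such bound when probabilities accumulate at zero, so we must treat rare states directly.

## 3 Methodology

This section defines an LRM posterior whose matching set is the sample itself, shows that it is conjugate, and specifies its inputs.

### 3.1 Matching on the Sample

Let $w\ge0$ be weights that vanish at unobserved states. Where $w(x)>0$, let $y(x)$ estimate $\log q_0(x)$ up to an additive constant. Put $W=\sum_xw(x)$.

**Definition 1 (The Sample-Matched Posterior).** Let
$$\hat{\mathcal L}^{w,y}(\theta)=\frac1{nW}\sum_{x,x'}w(x)w(x')\Big(\log\frac{p_\theta(x')}{p_\theta(x)}-y(x')+y(x)\Big)^2,$$
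with $\hat{\mathcal L}^{w,y}=0$ if $W=0$. The sample-matched posterior is $\hat\pi^{w,y}\propto\exp(-n\hat{\mathcal L}^{w,y}/4)\,\pi$.

For $w=C_n$, this is LRM-Bayes with matching set $(x_1,\dots,x_n)$, PMF estimate proportional to $e^y$, and $\beta=1/4$. The loss is an empirical log-variance divergence (Richter et al., 2020). On finite tables it leads to the weighted least squares approach of Grizzle et al. (1969).

### 3.2 Conjugacy

Let $\bar T_w=W^{-1}\sum wT$, and define
$$I_w=\frac1n\sum_xw\,(T-\bar T_w)(T-\bar T_w)^\top,\qquad v_{w,y}=\frac1n\sum_xw\,(T-\bar T_w)(y-B).$$
Any function $f$ with weighted mean $\bar f_w$ satisfies $\sum_{x,x'}w(x)w(x')\{f(x)-f(x')\}^2=2W\sum_xw\,(f-\bar f_w)^2$. Hence
$$\frac n4\hat{\mathcal L}^{w,y}(\theta)=\frac n2\theta^\top I_w\theta-n\theta^\top v_{w,y}+\text{const}.\tag{1}$$
A prior $\mathcal N(m_0,\Sigma_0)$ restricted to $\Theta$ therefore gives a Gaussian posterior restricted to $\Theta$, with covariance parameter $\Sigma_n=(\Sigma_0^{-1}+nI_w)^{-1}$ and mean parameter $\Sigma_n(\Sigma_0^{-1}m_0+nv_{w,y})$.

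### 3.3 Selecting the Weights and the PMF Estimate

Logarithms of small counts are biased. Our first choice removes small counts through the weights $w_k=(C_n-k)_+$, as in absolute discounting (Ney et al., 1994). The *discounted posterior* is
$$\hat\pi^{\rm D}_n=\hat\pi^{w_k,\,\log C_n},\qquad k=\lceil\sqrt n\rceil.$$

Our second choice keeps all observations and corrects the bias. Let $t(x)=(1,T(x)^\top)^\top$. Let $\Gamma(w,y)\in\mathbb R^{p+1}$ be the coefficient in the $w$-weighted least squares regression of $y-B$ on $t$, taken of minimal norm if it is not unique. Let $\mu(z)=z/(1-e^{-z})$ be the mean of a Poisson($z$) variable conditioned to be positive. At observed states, define
$$\lambda_\gamma(x)=e^{B(x)+\gamma^\top t(x)},\qquad y_\gamma(x)=\log\lambda_\gamma(x)+1-\frac{\mu(\lambda_\gamma(x))}{C_n(x)}.$$
Set $\gamma_0=\Gamma(w_1,\log C_n)$ and $\gamma_{s+1}=\Gamma(C_n,y_{\gamma_s})$. The *corrected posterior* is
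$$\hat\pi^{\rm C}_n=\hat\pi^{C_n,\,y_{\gamma_s}},\qquad s=\lceil\log n\rceil.$$
All regressions after the first share one weighted design matrix, so the cost is $O(np^2+np\log n)$ for $p\le n$. Both posteriors evaluate $T$ and $B$ only at the data.

Fixed points of the recursion solve the score equation of zero-truncated Poisson regression (van der Heijden et al., 2003). The intercept absorbs $\log Z$, as in the Poisson transform (Barthelmé and Chopin, 2015). The factor $(1-e^{-z})^{-1}$ is a Horvitz–Thompson (1952) weight, which Braams (2026) uses to estimate partition functions from sampled states.

## 4 Examples

Two well-specified count models show what can go wrong with a fixed matching set. Both have $\mathcal X=\{0,1,2,\dots\}$, $M(x)=\{x+1\}$, $q_0=p_0$, a fixed $\beta$, and a prior that is continuous and positive at $0$. The proofs are in Appendix B.2.

The first shows that (H) cannot simply be deleted, because consistency can depend on the base PMF.

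**Proposition 1 (Heavy Tails).** *Let $T(x)=(-1)^x$ and $B(x)=-s\log(1+x)$, with $s>1$ and $\Theta=\mathbb R$. For $a(x)=2^{-x-1}$, LRM-Bayes is almost surely consistent if and only if $s>2$. For $a(x)=(1+x)^{-2}$ or $a\equiv1$, consistency and the BvM limit hold for all $s>1$.*

The second shows that (H) does not ensure coverage, even if the base PMF is the true one.

**Proposition 2 (Light Tails).** *Fix $L>2$. Let $T(x)=\lceil x/2\rceil$, $B(2k)=-k$, $B(2k+1)=-Lk$, $\Theta=(-\frac12,\frac12)$ and $a=q_0$. Then (H) holds, but $n^{1/L}\hat\theta_n\to-\infty$ in probability. Equal-tailed credible intervals of any fixed level have coverage tending to zero.*

Thus (H) implies no fixed polynomial rate. In particular, the root-$n$ asymptotic normality stated in Appendix D of Laplante et al. needs a further hypothesis.

## 5 Theoretical Assessment

We first treat the original posterior, allowing misspecification. We then compare the sample-matched posteriors with exact Bayes. All proofs are in the Supplementary Material.

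### 5.1 Consistency and Bernstein–von Mises for LRM-Bayes

Let $\ell_a=\max\{0,\log(1/a)\}$. The condition that replaces (H) is
$$\sum_{j=1}^m\sum_{x\in\mathcal X}q_0(x)\min\Big\{\|\Delta_jT(x)\|\,\ell_a(M_jx),\ \frac1{q_0(M_jx)}\Big\}<\infty.\tag{S}$$
The first entry of the minimum is the error incurred when $x$ is observed and $M_jx$ is not. The second is the mean waiting time for $M_jx$.

Call functions $Y_1,\dots,Y_m:\mathcal X\to\mathbb R^p$ *one-sided* if there are $\kappa>0$ and unit vectors $u(x)$ such that $u(x)^\top Y_j(x)\ge\kappa\|Y_j(x)\|$ for all $x$ and $j$. This is automatic for $m=1$. It also holds if, for each $x$, the vectors $Y_j(x)$ share an orthant. An example is $\Delta_jT$ in the Conway–Maxwell–Poisson (CMP) graphical model with upward moves.

**Theorem 1 (Consistency & Bernstein–von Mises).** *Suppose that $\Lambda$ is non-singular, that $\theta_\star$ is interior to $\Theta$, and that $\pi$ is continuous and positive at $\theta_\star$. Let $\beta=\beta_n>0$, possibly data-dependent, satisfy $n\beta_n\to\infty$ a.s.*

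*(i) If (S) holds, then almost surely $\hat\theta_n\to\theta_\star$, $\hat\pi_n(\mathcal B_\epsilon(\theta_\star))\to1$ for every $\epsilon>0$, and*
$$d_{\rm TV}\big(\hat\pi_n,\ \mathcal N(\hat\theta_n,(2\beta_nn\Lambda)^{-1})\big)\to0.$$
*Condition (S) always holds when $\inf a>0$. The same conclusions always hold for the unsmoothed posterior.*

*(ii) If (S) fails and $\Delta_1T,\dots,\Delta_mT$ are one-sided, then almost surely $\limsup_n\|\hat\theta_n\|=\infty$ and $\liminf_n\hat\pi_n(\mathcal B_\epsilon(\theta_\star))\le2/3$ for all small $\epsilon>0$.*

*(iii) Condition (H) implies (S).*

The proof of Laplante et al. also uses non-singularity and the first-order condition at $\theta_\star$. Parts (i) and (iii) therefore contain their theorem, and Proposition 1 shows that the extension is strict. For the univariate CMP model, $\Delta_1T(x)=(1,-\log(1+x))$, so the summable choice $a(x)=(1+x)^{-2}$ satisfies (S) for every $q_0$ allowed by the Standing Assumption.

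Data-dependent $\beta_n$ needs no extra work here because the proof is pathwise. Ray et al. (2026) study that question for power posteriors.

### 5.2 Agreement with the Exact Posterior

Let $\pi_n(\theta)\propto\pi(\theta)\prod_{i\le n}p_\theta(x_i)$ be the exact posterior. From here on, the Standing Assumption is not needed.

**Assumption 1 (Regularity with Constant $A$).** We have $q_0=p_{\theta_0}$ and $\mathbb Ee^{\|T(X)\|/A}\le A$. The Fisher information $I=\operatorname{Cov}T(X)$ has eigenvalues at least $1/A$. The ball $\mathcal B_{1/A}(\theta_0)$ lies in $\Theta$, and $1/A\le\pi\le A$ on it.

Every minimal exponential family satisfies this for some $A$, at every interior $\theta_0$ where the prior is continuous and positive. Define
$$\tau(u)=\sum_x\|t(x)\|^2\min\{q_0(x),u\},\qquad\rho_n=\sum_x\|t(x)\|^2q_0(x)e^{-nq_0(x)/2}.$$
The second quantity is a weighted version of the expected missing mass. Dominated convergence gives $\tau(u)\to0$ as $u\downarrow0$, and $\rho_n\le\tau(1/n)\to0$.

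**Theorem 2 (Equivalence with Exact Bayes).** *Under Assumption 1, for each $\eta\in(0,1)$ there is $K=K(A,p,\eta)$ such that, for every $n$, each of the following holds with probability at least $1-\eta$:*
$$d_{\rm TV}(\hat\pi_n^{\rm D},\pi_n)\le K\,\tau(n^{-1/2})^{1/2},\qquad d_{\rm TV}(\hat\pi_n^{\rm C},\pi_n)\le K\big(n^{-1/2}+\rho_n^{1/2}\big).$$
*In particular, both distances tend to zero in probability.*

Both posteriors thus inherit the classical BvM theorem (van der Vaart, 1998, Chapter 10), with its nominal coverage and inverse Fisher covariance. No learning rate has to be calibrated.

The constant does not depend on $\mathcal X$. For bounded $T$, the second bound is $O(\sqrt{|\mathcal X|/n})$ on finite spaces, which may grow with $n$. It is $O(n^{-(1-1/s)/2})$ in the model of Proposition 1 and $O(n^{-1/2}\log^{3/2}n)$ in that of Proposition 2.

### 5.3 Optimality of the Rate

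A *procedure with budget $Q$* knows $\mathcal X$, $T$ and $\pi$, and receives the sample together with $B(x_1),\dots,B(x_n)$. It may evaluate $B$ at $Q$ further states, chosen adaptively and with randomization, and then returns a distribution on $\Theta$. Its computation is otherwise unrestricted, but it has no oracle for further draws from the model. The corrected posterior has budget zero.

**Theorem 3 (Lower Bound).** *Let $p=1$ and $\pi=\mathcal N(0,1)$. There are absolute constants $c>0$ and $n_0$ with the following property. For all $n\ge n_0$, $\rho\in[4/n,1]$ and $Q<\infty$, and for every procedure with budget $Q$, some model satisfying Assumption 1 with $A=5$ and $\rho_n\le\rho$ has*
$$\mathbb P\big\{d_{\rm TV}(\text{output},\pi_n)\ge c\sqrt\rho\big\}\ge c.$$

The minimax error over this class is therefore of order $\sqrt\rho$ throughout $[4/n,1]$, and a conjugate posterior attains it. Kolmogorov (2018) and Block and Shetty (2026) give lower bounds for partition functions under other forms of access.

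## 6 Conclusion

The BvM theorem for LRM-Bayes does not require light tails. Its only obstruction is the pseudo-count assigned to unobserved neighbors, and (S) controls that effect. Matching on the sample gives the stronger guarantee of agreement with exact Bayes, at the minimax rate.

Several limits remain. We prove that (S) is necessary only for one-sided increments, since otherwise errors from different neighbors may cancel. Theorem 2 requires a well-specified model, does not track the dependence on $p$, and is informative only when the sample covers most of the probability mass. All results concern i.i.d. data, so they do not cover a single observed lattice. We have not assessed the new posteriors numerically.

## References

- Antos, A. and Kontoyiannis, I. (2001). Convergence properties of functional estimates for discrete distributions. *Random Structures & Algorithms* 19.
- Barthelmé, S. and Chopin, N. (2015). The Poisson transform for unnormalised statistical models. *Statistics and Computing* 25.
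- Block, A. and Shetty, A. (2026). Partition function estimation under bounded f-divergence. arXiv:2602.23535.
- Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities*. Oxford University Press.
- Braams, B. J. (2026). Estimating the missing mass, partition function or evidence for a case of sampling from a discrete set. arXiv:2603.13207.
- Grizzle, J. E., Starmer, C. F. and Koch, G. G. (1969). Analysis of categorical data by linear models. *Biometrics* 25.
- Horvitz, D. G. and Thompson, D. J. (1952). A generalization of sampling without replacement from a finite universe. *JASA* 47.
- Kolmogorov, V. (2018). A faster approximation algorithm for the Gibbs partition function. *COLT*.
- Laplante, W., Altamirano, M., Knoblauch, J., Duncan, A. and Briol, F.-X. (2025). Conjugate generalized Bayesian inference for discrete doubly intractable problems. arXiv:2511.23275.
- Matsubara, T., Knoblauch, J., Briol, F.-X. and Oates, C. J. (2022). Robust generalised Bayesian inference for intractable likelihoods. *JRSS B* 84.
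- Matsubara, T., Knoblauch, J., Briol, F.-X. and Oates, C. J. (2024). Generalized Bayesian inference for discrete intractable likelihood. *JASA* 119.
- Miller, J. W. (2021). Asymptotic normality, concentration, and coverage of generalized posteriors. *JMLR* 22.
- Ney, H., Essen, U. and Kneser, R. (1994). On structuring probabilistic dependences in stochastic language modelling. *Computer Speech & Language* 8.
- Park, J. and Haran, M. (2018). Bayesian inference in the presence of intractable normalizing functions. *JASA* 113.
- Ray, R., Avella Medina, M. and Rush, C. (2026). Statistical guarantees for data-driven posterior tempering. arXiv:2601.09122.
- Richter, L., Boustati, A., Nüsken, N., Ruiz, F. and Akyildiz, Ö. D. (2020). VarGrad: a low-variance gradient estimator for variational inference. *NeurIPS*.
- Sonobe, N., Sugasawa, S., Mochihashi, D. and Matsuda, T. (2026). Contrastive Bayesian inference for unnormalized models. arXiv:2603.09306.
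- Takenouchi, T. (2026). Parameter estimation for unnormalized discrete models via empirically localized deformed Bregman divergence. arXiv:2609.30713.
- Takenouchi, T. and Kanamori, T. (2017). Statistical inference with unnormalized discrete models and localized homogeneous divergences. *JMLR* 18.
- Uehara, M., Kanamori, T., Takenouchi, T. and Matsuda, T. (2020). A unified statistically efficient estimation framework for unnormalized models. *AISTATS*.
- van der Heijden, P., Bustami, R., Cruyff, M., Engbersen, G. and van Houwelingen, H. (2003). Point and interval estimation of the population size using the truncated Poisson regression model. *Statistical Modelling* 3.
- van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.
- Wang, J., Pati, D. and Bhattacharya, A. (2026). Calibration-free robust Bayesian inference for discrete unnormalized models. arXiv:2610.09214.

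# Supplementary Material

Appendix A collects results on multinomial counts, and Appendix B proves the results of the main text. We write $q=q_0$, $\lambda(x)=nq(x)$, and $N_x$ for a $\operatorname{Bin}(n-1,q(x))$ variable. Positive constants $K$ and $c$ may change between lines.

## A Auxiliary Results on Counts

**Lemma A.1.** *Let $f_n$ be random functions with $|f_n|\le F$ for a fixed $F\in L^1(q)$, and suppose $f_n(x)\to0$ a.s. for each $x$. Then $\mathbb P_nf_n\to0$ a.s.*

*Proof.* For finite $E\subseteq\mathcal X$, the strong law gives $\limsup_n\mathbb P_n|f_n|\le\sum_{x\notin E}q(x)F(x)$ a.s. Let $E$ increase to $\mathcal X$. ∎

**Lemma A.2.** *Let $\zeta_n=\log\{(C_n+1)/(\lambda+1)\}$. For every map $\sigma:\mathcal X\to\mathcal X$, we have $\mathbb P_n(\zeta_n\circ\sigma)^2\to0$ a.s. Moreover, for every state $x$ and $u>0$,*
$$\mathbb P\Big\{\sup_n\frac{nq(x)}{1+C_n(x)}>u\Big\}\le\frac1u.\tag{2}$$

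*Proof.* Let $c_{n,i}=\#\{l\le n:l\ne i,\ x_l=\sigma x_i\}$, and define
$$V_n=\sum_{i\le n}\frac{q(\sigma x_i)}{1+c_{n,i}},\qquad V_n'=\frac1{n(n-1)}\sum_{i\le n}\frac{c_{n,i}}{q(\sigma x_i)}.$$
The second is a U-statistic with a nonnegative kernel of mean one. It converges a.s., so $\sup_{n\ge2}V_n'<\infty$ a.s.

For the first, the binomial identity
$$\mathbb E\frac{\lambda(x)}{1+N_x}=1-(1-q(x))^n\le1\tag{3}$$
gives $\mathbb EV_n\le1$. Let $\mathcal G_n$ be generated by $C_n,x_{n+1},x_{n+2},\dots$. Given $\mathcal G_{n+1}$, the unordered sample of size $n$ arises by deleting a uniformly chosen point from the sample of size $n+1$. For a point with $c_{n+1,i}=k$, deleting another point lowers this number in $k$ cases and leaves it unchanged in $n-k$ cases. Hence
$$\mathbb E[V_n\mid\mathcal G_{n+1}]=\frac1{n+1}\sum_{i\le n+1}q(\sigma x_i)\Big(\mathbf 1\{c_{n+1,i}\ge1\}+\frac{n-c_{n+1,i}}{1+c_{n+1,i}}\Big)\le V_{n+1}.$$
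So $V_n,V_{n-1},\dots,V_1$ is a nonnegative supermartingale. Its maximal inequality gives $\mathbb P(\sup_nV_n>u)\le1/u$. Taking $\sigma\equiv x$ proves (2).

Since $c_{n,i}\le C_n(\sigma x_i)\le c_{n,i}+1$, we have $\mathbb P_ne^{|\zeta_n\circ\sigma|}\le3+V_n+V_n'$. For $b\ge2$, therefore,
$$\mathbb P_n(\zeta_n\circ\sigma)^2\le\mathbb P_n\min\{(\zeta_n\circ\sigma)^2,b^2\}+b^2e^{-b}(3+V_n+V_n').$$
The strong law gives $\zeta_n\to0$ pointwise, so the first term vanishes by Lemma A.1. Now let $b\to\infty$. ∎

**Lemma A.3 (Unobserved Neighbors).** *Let $Y_j:\mathcal X\to\mathbb R^p$ vanish wherever $M_jx=x$, and put*
$$S_n=\sum_{i\le n}\sum_{j\le m}Y_j(x_i)\mathbf 1\{C_n(M_jx_i)=0\},\qquad z_j(x)=\min\{\|Y_j(x)\|,1/q(M_jx)\}.$$
*If $\mathbb Ez_j(X)<\infty$ for every $j$, then $S_n/n\to0$ a.s. If one of these expectations is infinite and the $Y_j$ are one-sided, then $\limsup_n\|S_n\|/n=\infty$ a.s.*

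*Proof.* **Convergent case.** Fix $j$. States with $\|Y_j(x)\|\le1/q(M_jx)$ contribute $o(n)$ by Lemma A.1. Over the other states, $\sum q(x)/q(M_jx)<\infty$. Such a state appears before $M_jx$ with probability $q(x)/\{q(x)+q(M_jx)\}$, so by Borel–Cantelli only finitely many do. Once their neighbors have appeared, these other states contribute nothing.

**Divergent case.** We have $S_{n+1}-S_n=D_n(x_{n+1})$, where $D_n(x)=F_n(x)-\mathbf 1\{C_n(x)=0\}H_n(x)$ and
$$F_n(x)=\sum_lY_l(x)\mathbf 1\{C_n(M_lx)=0\},\qquad H_n(x)=\sum_{i\le n}\sum_lY_l(x_i)\mathbf 1\{M_lx_i=x\}.$$
Fix $j$ with $\mathbb Ez_j(X)=\infty$. Put $\alpha_n(x)=\mathbb P\{\|D_n(x)\|\ge\kappa\|Y_j(x)\|/3\}$, and call $n$ *good for $x$* if $\alpha_n(x)\ge1/4$.

We claim that $n$ or $2n$ is good for $x$ whenever $1\le n\le z_j(x)/8$. Use primes for quantities computed from $x_{n+1},\dots,x_{2n}$, and suppress the argument $x$. With probability at least $1-2nq(M_jx)\ge3/4$, we have $C_{2n}(M_jx)=0$. On this event, one-sidedness gives
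$$\min\{u^\top F_n,u^\top F_n'\}\ge u^\top F_{2n}\ge\kappa\|Y_j\|.$$
If $C_{2n}(x)>0$, then $D_{2n}=F_{2n}$. Otherwise, $H_{2n}=H_n+H_n'$ gives
$$u^\top(D_n+D_n'-D_{2n})=u^\top(F_n+F_n'-F_{2n})\ge\kappa\|Y_j\|.$$
In either case, one of $D_n,D_n',D_{2n}$ has norm at least $\kappa\|Y_j\|/3$. Thus $2\alpha_n+\alpha_{2n}\ge3/4$, proving the claim.

For $b\ge4$, let $\mathcal N_b(x)$ be the set of good $n\le z_j(x)/b$. The claim gives $|\mathcal N_b(x)|\ge\frac12\lfloor z_j(x)/(2b)\rfloor$. The events $E_n=\{n\in\mathcal N_b(x_{n+1})\}$ are independent, and $\sum_n\mathbb P(E_n)=\mathbb E|\mathcal N_b(X)|=\infty$. Hence infinitely many occur a.s.

For $n_1<n_2$, let $J$ be the last $n\in[n_1,n_2]$ for which $E_n$ occurs, if there is one. The event $\{J=n\}$ depends only on $x_{n+1},x_{n+2},\dots$, which are independent of the function $D_n$. On that event, $n$ is good for $x_{n+1}$ and $\|Y_j(x_{n+1})\|\ge bn$. Summing over $n$,
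$$\mathbb P\{\|S_{n+1}-S_n\|\ge\kappa bn/3\text{ for some }n\ge n_1\}\ge\tfrac14\mathbb P(J\text{ exists}).$$
Let $n_2$, $n_1$ and $b$ tend to infinity in that order. Then $\limsup_n\|S_n\|/n=\infty$ with probability at least $1/4$. This event is invariant under finite permutations, so the Hewitt–Savage law makes its probability one. ∎

We also need two finite-sample bounds. The inequality $\log^2u\le u+u^{-1}-2$, identity (3), and $N_x+1\le2N_x$ on $\{N_x\ge1\}$ give
$$\mathbb E\log^2\frac{N_x+1}{\lambda(x)}\le\frac1{\lambda(x)},\qquad\mathbb E\Big[\mathbf 1\{N_x\ge1\}\log^2\frac{N_x+1}{\lambda(x)}\Big]\le3.\tag{4}$$
For real functions $f_x$ such that the series on the left converges a.s.,
$$\mathbb E\Big\|\sum_xt(x)f_x(C_n(x))\Big\|\le\sum_x\|t(x)\|\,|\mathbb Ef_x(C_n(x))|+\Big(n\sum_xq(x)\|t(x)\|^2\,\mathbb E\{f_x(N_x+1)-f_x(N_x)\}^2\Big)^{1/2}.\tag{5}$$
To see this, use the Efron–Stein inequality $\operatorname{Var}F\le\sum_i\mathbb E(F-F_i)^2$, valid whenever $F_i$ does not depend on $x_i$ (Boucheron et al., 2013, Theorem 3.1). Apply it to each coordinate of a finite partial sum, with $F_i$ computed after deleting $x_i$. Fatou's lemma then gives (5).

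## B Proofs of Theoretical Results

### B.1 Theorem 1

**1. Convergence of the coefficients.** Define
$$g_{j,n}=\Delta_j\log(\lambda+1),\qquad b_n=\log\frac{C_n+a}{C_n+1}+\ell_a\mathbf 1\{C_n=0\}.$$
Then $|g_{j,n}|\le|g_j|$ and $|b_n|\le\log\max\{2,\sup a\}$. Pointwise, $g_{j,n}\to g_j$ and $b_n\to0$ a.s. At every observed $x$,
$$\hat g_j(x)+\ell_a(M_jx)\mathbf 1\{C_n(M_jx)=0\}-g_j(x)=(g_{j,n}-g_j+\Delta_jb_n+\Delta_j\zeta_n)(x).$$
By Lemmas A.1 and A.2, the empirical mean square of the right side tends to zero a.s. The strong law and Cauchy–Schwarz give
$$\Lambda_n\to\Lambda,\qquad\nu_n=\nu-\frac{S_n}{nm}+o(1)\quad\text{a.s.},\tag{6}$$
where $S_n$ is the sum in Lemma A.3 with $Y_j=(\ell_a\circ M_j)\Delta_jT$. Under (S), that lemma gives $\nu_n\to\nu$. If $\inf a>0$, then $\ell_a$ is bounded and (S) follows from the Standing Assumption.

For the unsmoothed loss, the indicator of a retained pair tends to one pointwise. On retained pairs, $\hat g_j$ differs from its value for $a\equiv1$ by at most $\log2$, and this difference tends to zero pointwise. Lemma A.1 and Cauchy–Schwarz again give $\Lambda_n\to\Lambda$ and $\nu_n\to\nu$.

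**2. The Gaussian limit.** Fix a sample path on which $\Lambda_n\to\Lambda$, $\nu_n\to\nu$ and $r_n=\sqrt{n\beta_n}\to\infty$. Then $\hat\theta_n\to\theta_\star$. The posterior density of $h=r_n(\theta-\hat\theta_n)$ is proportional to
$$\pi(\hat\theta_n+h/r_n)e^{-h^\top\Lambda_nh}.$$
Choose $\epsilon$ so that $\pi$ is bounded on $\mathcal B_{2\epsilon}(\theta_\star)$. Restricted to $\|h\|\le\epsilon r_n$, this function converges in $L^1$ to $\pi(\theta_\star)e^{-h^\top\Lambda h}$ by dominated convergence. Its integral over the complement is at most $r_n^pe^{-c\epsilon^2r_n^2}\to0$. Normalizing gives the total variation limit, and consistency follows. This proves (i).

**3. Necessity.** Under the hypotheses of (ii), Lemma A.3 and (6) give $\limsup_n\|\nu_n\|=\infty$ a.s., and hence $\limsup_n\|\hat\theta_n\|=\infty$. Take a subsequence along which $v_n=\nu_n-\Lambda_n\theta_\star$ diverges in norm. Let $\epsilon$ be small enough that $\sup\pi\le2\inf\pi$ on $\mathcal B_{4\epsilon}(\theta_\star)$, and put $e_n=3\epsilon v_n/\|v_n\|$. Uniformly over $\theta\in\mathcal B_\epsilon(\theta_\star)$,
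$$\hat{\mathcal L}_n(\theta+e_n)-\hat{\mathcal L}_n(\theta)=-6\epsilon\|v_n\|+O(1),$$
which is eventually negative. The disjoint ball $\mathcal B_\epsilon(\theta_\star+e_n)$ then has at least half the posterior mass of $\mathcal B_\epsilon(\theta_\star)$. The latter mass is therefore at most $2/3$.

**4. Comparison with (H).** The finite case is immediate. Otherwise, if $x$ is observed and $M_jx$ is not, then $\hat g_j(x)\le\log a(M_jx)$, so $\ell_a(M_jx)\le|\hat g_j(x)|$. Consider Lemma A.3 for the nonnegative scalars $Y_j=(\ell_a\circ M_j)\|\Delta_jT\|$, which are one-sided. By (H), almost surely
$$S_n/n=O\Big(\sum_j\mathbb P_n\big[\|\Delta_jT\|\,(1+\|\cdot\|^r)\big]\Big)=O(1).$$
This excludes the divergent case of the lemma, so (S) holds. ∎

### B.2 Propositions 1 and 2

In Proposition 1 all log-ratios are bounded, $m=1$, $\Lambda=4$ and $\theta_\star=0$. The terms of (S) have order $x^{1-s}$ for the geometric base and $x^{-s}\log x$ for the polynomial base. They vanish for $a\equiv1$. Theorem 1 gives the result. ∎

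In Proposition 2, $q$ has exponential tails and $|\log q(x)|\le K(1+x)$. By (2) with $u=e^x$ and Borel–Cantelli, there is a.s. a random $c>0$ such that
$$c\,q(x)^2e^{-x}\le\frac{C_n(x)+q(x)}n\le2\qquad\text{for all }n,x.$$
So $\sup_{n,x}|\hat g_1(x)|/(1+x)<\infty$ a.s., and (H) holds.

The increment $\Delta_1T$ is the indicator of the even states. With $\phi=\log\{(C_n+q)/\lambda\}$,
$$\Lambda_n\hat\theta_n=\frac1n\sum_{k\ge0}C_n(2k)\{\phi(2k+1)-\phi(2k)\}.$$
For any nonnegative $f$, exchangeability gives $\mathbb E[C_n(x)f(C_n(x'))]/n=q(x)\,\mathbb Ef(N_{x'}+\mathbf 1\{x=x'\})$. Also, $\log(N+1+q)$ and, when $N\ge1$, $\log(N+q)$ lie within $2/(N+1)$ of $\log(N+1)$. Hence (3) and (4) give
$$\mathbb E\,\frac1n\sum_kC_n(2k)|\phi(2k)|\le K\sum_k\sqrt{q(2k)/n}=O(n^{-1/2})$$
and
$$\mathbb E\,\frac1n\sum_kC_n(2k)|\phi(2k+1)|\mathbf 1\{C_n(2k+1)>0\}\le K\sum_ke^{-k}\min\{1,n^{-1/2}e^{Lk/2}\}=O(n^{-1/L}).$$

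In every remaining term, $C_n(2k+1)=0$ and $\phi(2k+1)=-\log n$, so these terms are all nonpositive. Take $k=\lceil L^{-1}\log(n\log n)\rceil$. Then $\lambda(2k+1)\to0$ and $\lambda(2k)\to\infty$. With probability tending to one, this single term is at most
$$-\tfrac12q(2k)\log n\le-c\,n^{-1/L}(\log n)^{1-1/L}.$$
Since $\Lambda_n\to\Lambda>0$, we obtain $n^{1/L}\hat\theta_n\to-\infty$ in probability. By Theorem 1, fixed posterior quantiles are $\hat\theta_n+O(n^{-1/2})$. They are therefore negative with probability tending to one. ∎

### B.3 Theorem 2

Constants in this subsection depend only on $A$ and $p$, and on $b$ or $\eta$ where these appear. Define
$$\xi_n=\sqrt n\,(\mathbb P_nT-\mathbb ET(X)),\qquad G=\mathbb E[t(X)t(X)^\top],\qquad G_w=\frac1n\sum_xw\,tt^\top,$$
$$R(w,y)=n^{-1/2}\sum_xt\,\big\{w\,(y-\log\lambda)-(C_n-\lambda)\big\},$$
where $w\,(y-\log\lambda)=0$ if $w=0$. Assumption 1 bounds all moments of $t(X)$ and keeps the eigenvalues of $G$ away from zero. Directly from the definitions,
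$$\mathbb E\|\xi_n\|\le K,\qquad\mathbb E\|G_{C_n}-G\|\le Kn^{-1/2},\qquad\mathbb E\|G_{w_k}-G_{C_n}\|\le\tau(k/n).\tag{7}$$
The first lemma reduces the theorem to bounds on $R$, which the next two supply.

**Lemma B.1.** *If $\|\xi_n\|\le b$, then*
$$d_{\rm TV}(\hat\pi^{w,y},\pi_n)\le K\big(\|G_w-G\|+\|R(w,y)\|+n^{-1/2}\big).$$
*If also $n\ge K$, the density of $h=\sqrt n(\theta-\theta_0)$ under $\pi_n$ is at least $c$ on $\|h\|\le2$.*

*Proof.* Let $\epsilon$ be the quantity in parentheses. Since $d_{\rm TV}\le1$, we may assume that $\epsilon$ is below a small constant, and so that $n$ is large.

Up to a constant, the exact log-likelihood is
$$F(h)=h^\top\xi_n-n\psi(h/\sqrt n),\qquad\psi(u)=\log\mathbb Ee^{u^\top(T(X)-\mathbb ET(X))}.$$
The third derivatives of $\psi$ are bounded on $\|u\|\le1/(2A)$. So there is a constant $r\le1/(2A)$ such that, on $\|u\|\le r$,
$$|\psi(u)-\tfrac12u^\top Iu|\le K\|u\|^3,\qquad\psi(u)\ge\|u\|^2/(4A).$$
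By convexity, $\psi(u)\ge r\|u\|/(4A)$ for $\|u\|>r$.

The function $\log\lambda-B-\theta_0^\top T$ is constant, and $n^{-1/2}\sum_xt\,(C_n-\lambda)=(0,\xi_n^\top)^\top$. Thus (1) shows that $-n\hat{\mathcal L}^{w,y}/4$ equals, up to a constant,
$$\hat F(h)=h^\top\hat\xi-\tfrac12h^\top I_wh,\qquad\hat\xi=\xi_n+(-\bar T_w,\ \mathrm{Id}_p)\,R(w,y).$$
Near $G$, both $\bar T_w$ and the Schur complement $I_w$ are Lipschitz functions of $G_w$, with values $\mathbb ET(X)$ and $I$ at $G$. Hence $\|\hat\xi-\xi_n\|+\|I_w-I\|\le K\epsilon$.

On $\|h\|\le r\sqrt n$, it follows that
$$|F-\hat F|\le K\epsilon(1+\|h\|^3),\qquad\max(F,\hat F)\le K-c\|h\|^2.$$
Elsewhere $\max(F,\hat F)\le-cn$. The function $\tilde\pi(h)=\pi(\theta_0+h/\sqrt n)$ is at most $A$ on the first region and has total integral $n^{p/2}$. Therefore
$$\int|e^F-e^{\hat F}|\,\tilde\pi\le K\epsilon+2n^{p/2}e^{-cn}\le K\epsilon.$$
The bounds on $F$ alone give $\int e^F\tilde\pi\le K$, and $e^F\tilde\pi\ge c$ on $\|h\|\le2$. Both claims follow, the first because $d_{\rm TV}\le\int|e^F-e^{\hat F}|\tilde\pi\big/\int e^F\tilde\pi$. ∎

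**Lemma B.2.** *For every integer $k\ge1$,*
$$\mathbb E\|R(w_k,\log C_n)\|\le\frac{\sqrt n}k\,\tau(k/n)+\sqrt{8\tau(k/n)}.$$

*Proof.* Fix a state and drop it from the notation. We apply (5) to $f(i)=(i-k)_+\log(i/\lambda)-(i-\lambda)$, with $f(0)=\lambda$.

For the mean, $1-1/u\le\log u\le u-1$ gives
$$\operatorname{Cov}\Big(\frac{(C_n-k)_+}{\max(C_n,1)},C_n\Big)\le\mathbb Ef(C_n)\le\frac{\operatorname{Cov}((C_n-k)_+,C_n)}\lambda.$$
The left side is nonnegative, being a covariance of two nondecreasing functions of $C_n$. Writing $C_n$ as a sum of Bernoulli variables shows that the right side equals $(1-q)\mathbb P(N\ge k)$. Hence $|\mathbb Ef(C_n)|\le\min\{1,\lambda/k\}$.

For the increments,
$$f(i+1)-f(i)=\mathbf 1\{i\ge k\}\log\frac{i+1}\lambda-v(i),$$
where $v(i)=1$ for $i<k$, and $v(i)=1-(i-k)\log(1+1/i)$ for $i\ge k$. In both cases $0\le v(i)\le\min\{1,(k+1)/(i+1)\}$. By (3) and (4),
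$$\mathbb E\{f(N+1)-f(N)\}^2\le2\min\{3,1/\lambda\}+2\min\{1,(k+1)/\lambda\}\le8\min\{1,k/\lambda\}.$$
Insert both bounds in (5), divide by $\sqrt n$, and use $\|t\|\le\|t\|^2$. ∎

Let $\gamma^*=(\log n-\log Z(\theta_0),\theta_0^\top)^\top$, so that $\lambda_{\gamma^*}=\lambda$. Put $\epsilon_n=n^{-1/2}+\rho_n^{1/2}$.

**Lemma B.3.** *There is a random variable $\omega_n\ge0$ with $\mathbb E\omega_n\le K\epsilon_n$ such that, simultaneously for all $\|\delta\|\le1/(2A)$,*
$$\|R(C_n,y_{\gamma^*+\delta})\|\le\omega_n(1+\sqrt n\|\delta\|)+K\sqrt n\|\delta\|^2.$$

*Proof.* Since $\mu(z)=z+z/(e^z-1)$, we have $|\mu'(z)-1|+|\mu''(z)|\le Ke^{-z/2}$ for $z>0$. Taylor's formula in $u$ then gives
$$|\mu(ze^u)-\mu(z)-z\mu'(z)u|\le Kzu^2e^{|u|}.$$
Put $u=\delta^\top t(x)$ and $\chi=\mathbf 1\{C_n>0\}$. The expression in braces in the definition of $R$ is
$$C_nu+\lambda-\chi\mu(\lambda e^u)=\{\lambda-\chi\mu(\lambda)\}+(C_n-\lambda)u+\lambda\{1-\chi\mu'(\lambda)\}u+O(\lambda u^2e^{|u|}).$$
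Because $\mathbb E[\|t(X)\|^3e^{\|t(X)\|/(2A)}]\le K$, the stated inequality holds with
$$\omega_n=\Big\|n^{-1/2}\sum_xt\,\{\lambda-\chi\mu(\lambda)\}\Big\|+\|G_{C_n}-G\|+\sum_xq\|t\|^2|1-\chi\mu'(\lambda)|.$$
The second term is controlled by (7). The third has mean at most $K\rho_n\le K\epsilon_n$, since $\mathbb E|1-\chi\mu'(\lambda)|\le e^{-\lambda}+|1-\mu'(\lambda)|$.

For the first term, apply (5) to $f(i)=\lambda-\mu(\lambda)\mathbf 1\{i>0\}$. We have $\mu(\lambda)\le1+\lambda$ and $0\le e^{-\lambda}-(1-q)^n\le nq^2e^{-\lambda}$. Thus
$$|\mathbb Ef(C_n)|=\mu(\lambda)\{e^{-\lambda}-(1-q)^n\}\le Kq,$$
$$\mathbb E\{f(N+1)-f(N)\}^2=\mu(\lambda)^2(1-q)^{n-1}\le Ke^{-\lambda/2}.$$
So the first term also has mean at most $K\epsilon_n$. ∎

*Proof of Theorem 2.* **The discounted posterior.** For $k=\lceil\sqrt n\rceil$, we have $\tau(k/n)\le2\tau(n^{-1/2})$ and $n^{-1/2}\le\tau(n^{-1/2})\le K$. By (7) and Lemma B.2, the quantity in parentheses in Lemma B.1 has mean at most $K\tau(n^{-1/2})^{1/2}$. Markov's inequality, applied to this quantity and to $\|\xi_n\|$, proves the first bound.

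**The corrected posterior.** Write $\tau_n=\tau(1/n)$. By (7), Lemmas B.2 and B.3, and Markov's inequality, with probability at least $1-\eta$,
$$\|\xi_n\|\le K,\quad\omega_n\le K\epsilon_n,\quad\|G_{w_1}-G_{C_n}\|\le K\tau_n,\quad\|R(w_1,\log C_n)\|\le K(\sqrt n\,\tau_n+1).$$
We work on this event. We may assume $\epsilon_n\le\bar\epsilon$ for a small constant $\bar\epsilon$ to be chosen, since otherwise the bound is trivial. Splitting the states according to whether $\lambda(x)>r$ gives
$$\tau_n\le\mathbb E\|t(X)\|^2/r+e^{r/2}\rho_n\qquad\text{for every }r>0.$$
So $\tau_n$ is as small as we wish once $\bar\epsilon$ is small. In particular, $G_{C_n}$ and $G_{w_1}$ have bounded inverses.

The normal equations give
$$\Gamma(w,y)-\gamma^*=n^{-1/2}G_w^{-1}\big\{(0,\xi_n^\top)^\top+R(w,y)\big\}.$$
Let $\delta_s=\gamma_s-\gamma^*$. There is a constant $K_1$, not depending on $\bar\epsilon$, such that $\|\delta_0\|\le K_1(\tau_n+n^{-1/2})$ and, by Lemma B.3,
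$$\|\delta_{s+1}\|\le K_1n^{-1/2}+K_1(\epsilon_n+\|\delta_s\|)\|\delta_s\|\qquad\text{whenever }\|\delta_s\|\le1/(2A).$$
Put $r_0=\min\{1/(2A),1/(4K_1)\}$. Choose $\bar\epsilon$ so that $\|\delta_0\|\le r_0$ and $K_1\bar\epsilon\le\min\{1/4,r_0/2\}$. By induction,
$$\|\delta_{s+1}\|\le K_1n^{-1/2}+\tfrac12\|\delta_s\|\le r_0\qquad\text{for all }s.$$
For $s=\lceil\log n\rceil$ we have $2^{-s}\le n^{-1/2}$, so $\|\delta_s\|\le Kn^{-1/2}$. Lemma B.3 now gives $\|R(C_n,y_{\gamma_s})\|\le K\epsilon_n$. Since $\|G_{C_n}-G\|\le\omega_n$, Lemma B.1 completes the proof. ∎

### B.4 Theorem 3

We use Le Cam's method with two mixtures of models that differ in their number of rare states. All constants are absolute and $n$ is large.

**1. The models.** Put $d=\lfloor\sqrt{n\rho}/2\rfloor\ge1$, $k_0=d^2$ and $k_1=d^2+d$. Then $d\ge\sqrt{n\rho}/4$ and $k_1\le n\rho/2$. Fix an integer $D>n+2Qk_1$, and let
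$$\mathcal X=\{-1,0,1,\dots,D\},\qquad T(x)=\mathbf 1\{x\ne0\},\qquad\Theta=\mathbb R,\qquad\theta_0=0.$$
Under hypothesis $i\in\{0,1\}$, draw a set $\mathcal H\subseteq\{1,\dots,D\}$ of size $k_i$ uniformly. Let $e^{B}$ equal $1$ on $\{-1,0\}$, $1/n$ on $\mathcal H$, and $1/(n^2D)$ elsewhere. The normalization constant is
$$Z_i(\theta)=1+(z_i-1)e^\theta,\qquad z_i=2+\frac{k_i}n+\frac{D-k_i}{n^2D}\in[2,3],$$
and $d/(2n)\le z_1-z_0\le d/n$. The Fisher information is at least $2/9$, and Assumption 1 holds with $A=5$. Summing over the three kinds of states gives
$$\rho_n\le2e^{-n/6}+\rho/2+n^{-2}\le\rho.$$

**2. The data distributions overlap.** For a sample $\mathbf x$, let $O$ be its set of distinct values in $\{1,\dots,D\}$. Let $J=|O|$, and let $r$ be the number of observations in $O$. Under hypothesis $i$, the probability that the sample is $\mathbf x$ and $O\subseteq\mathcal H$ is
$$P_i(\mathbf x)=\frac{(k_i)_J}{(D)_J}\,n^{-r}z_i^{-n},$$
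where $(k)_J$ is a falling factorial. Let $\mathcal A$ be the set of samples satisfying
$$0\le k_0-J\le k_0e^{-1/z_0}+d,\qquad|\xi_n|\le1,$$
with $\xi_n$ centered under hypothesis $0$.

Under that hypothesis, the number of unobserved members of $\mathcal H$ has mean at most $k_0e^{-1/z_0}$. Its variance is at most $k_0/4$, because the indicators of being unobserved are negatively correlated. Also $\operatorname{Var}\xi_n\le1/4$ and $\mathbb P(O\not\subseteq\mathcal H)\le1/n$. Chebyshev's inequality gives $P_0(\mathcal A)\ge1/2-1/n\ge1/3$. On $\mathcal A$,
$$\frac{P_1(\mathbf x)}{P_0(\mathbf x)}=\Big(\frac{z_0}{z_1}\Big)^n\prod_{l=1}^d\frac{k_0+l}{k_0-J+l}\ge\Big(\frac{k_0e^{-1/z_0}}{k_0e^{-1/z_0}+2d}\Big)^d\ge e^{-2\sqrt e}\ge e^{-4}.\tag{8}$$

**3. The exact posteriors are separated.** Given $\mathbf x$, the exact posterior depends on $\mathcal H$ only through its size. Call it $\pi_{n,i}$, and let $\varphi=\log(\pi_{n,1}/\pi_{n,0})$. For $|\theta|\le1$,
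$$-\varphi'(\theta)=\frac{n(z_1-z_0)e^\theta}{Z_0(\theta)Z_1(\theta)}\ge cd.$$
According to the sign of $\varphi(0)$, we have $|\varphi|\ge cd/\sqrt n$ throughout one of the intervals $[-2/\sqrt n,-1/\sqrt n]$ and $[1/\sqrt n,2/\sqrt n]$. For $\mathbf x\in\mathcal A$, Lemma B.1 gives each interval $\pi_{n,0}$-mass at least $c$. Since $|e^\varphi-1|\ge\frac12\min\{1,|\varphi|\}$, there is $c_1>0$ such that
$$d_{\rm TV}(\pi_{n,0},\pi_{n,1})=\frac12\int|e^\varphi-1|\,\pi_{n,0}\ge2c_1\sqrt\rho\qquad\text{on }\mathcal A.\tag{9}$$

**4. Further evaluations do not help.** Fix the procedure's random seed and a sample $\mathbf x\in\mathcal A$. Define its *reference run* by answering every evaluation as if $\mathcal H=O$. By (9), the output of this run is at distance at least $c_1\sqrt\rho$ from $\pi_{n,i}$ for at least one $i$.

Under either hypothesis, given $\mathbf x$ and $O\subseteq\mathcal H$, the set $\mathcal H\setminus O$ is a uniform subset of $\{1,\dots,D\}\setminus O$ of size $k_i-J$. It meets the states evaluated in the reference run with probability at most $Qk_1/(D-n)\le1/2$. If it does not, the actual run coincides with the reference run.

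By (8), the probabilities of an error of at least $c_1\sqrt\rho$ under the two hypotheses therefore sum to at least
$$\frac12\sum_{\mathbf x\in\mathcal A}\min\{P_0(\mathbf x),P_1(\mathbf x)\}\ge\frac{e^{-4}}6.$$
This bound survives averaging over the seed. Hence, for some $i$ and some fixed $\mathcal H$, the error probability is at least $e^{-4}/12$. Taking $c=\min\{c_1,e^{-4}/12\}$ proves the theorem. ∎
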